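\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\la}{\lambda}
\newcommand{\bz}{\bar\zeta}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Well-posedness for the free boundary Euler equations]
{A short proof of Hadamard local well-posedness for the incompressible
free boundary Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

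\begin{abstract}
We give a short, self-contained proof of the theorem of Ifrim, Pineau,
Tataru and Taylor that the free boundary incompressible Euler equations
without surface tension are locally well-posed in $H^s$, $s>\frac d2+1$,
under the Taylor sign condition. The theorem is obtained in full:
existence, uniqueness and continuous dependence, in every dimension and on
bounded connected domains of any topology. The solution is built one
frequency at a time, and the only energy estimates are at the $L^2$ level.
The proof uses no higher order energies, no paradifferential or tame
elliptic estimates, and no existence theory for smooth data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a drop of ideal fluid with no surface tension. At time $t$ it
fills a bounded connected domain $\Omega_t\subset\R^d$, $d\ge2$, with
boundary $\Gamma_t$. Writing $D_t=\partial_t+v\cdot\nabla$, the velocity $v$
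and the pressure $p$ satisfy
\begin{equation}\label{Euler}
D_tv+\nabla p+ge_d=0,\qquad \nabla\cdot v=0\qquad\text{in }\Omega_t,
\end{equation}
where $g\ge0$ is a constant, together with the kinematic and dynamic
boundary conditions
\begin{equation}\label{BC}
D_t\ \text{is tangent to}\ \bigcup_t\{t\}\times\Gamma_t,
\qquad p=0\ \text{on }\Gamma_t.
\end{equation}
The pressure is therefore recovered at each time from
\begin{equation}\label{pressure}
\Delta p=-\tr(\nabla v)^2\ \text{in }\Omega_t,\qquad p=0\ \text{on }\Gamma_t.
\end{equation}
The \emph{Taylor coefficient} is $a=-\nabla p\cdot n_{\Gamma_t}$, with
$n_{\Gamma_t}$ the outward normal. The \emph{Taylor sign condition} asks
that $a$ have a positive lower bound.

\subsection{The Cauchy problem: state space and topology}

We use the setting of \cite[Section 3]{IPTT}. Fix a smooth bounded connected
domain $\Omega_*$ with boundary $\Gamma_*$, and a smooth outward transversal
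field $\nu$ on $\Gamma_*$. Let $\delta>0$ be so small that
$(y,r)\mapsto y+r\nu(y)$ embeds $\Gamma_*\times[-\delta,\delta]$. This map
then gives coordinates on a slightly larger tubular neighborhood $\cC$, and
our free surfaces are graphs $r=\eta_\Gamma(y)$ in $\cC$. Fix
$0<\epsilon\le\frac12$. The \emph{collar} $\Lambda_*$ consists of the graphs
with $\|\eta_\Gamma\|_{C^{1,\epsilon}}<\delta$, and $2\Lambda_*$ is defined
in the same way with $2\delta$. The norm of $H^s(\Omega)$ is the infimum of
the $H^s(\R^d)$ norms of all extensions.

\begin{definition}[State space]\label{d:state}
Let $s>\frac d2+1$. A \emph{state} $(v,\Gamma)\in\bH^s$ consists of a graph
$\Gamma=\partial\Omega$ with $\eta_\Gamma\in H^s(\Gamma_*)$ and a divergence
free field $v\in H^s(\Omega)$, for which the Taylor sign condition holds.
Its size is
$\|(v,\Gamma)\|_{\bH^s}^2=\|v\|_{H^s(\Omega)}^2+\|\eta_\Gamma\|_{H^s}^2$.
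A sequence $(v^i,\Gamma^i)$ \emph{converges} to $(v,\Gamma)$ if
\begin{enumerate}
\item the Taylor coefficients have a common positive lower bound;
\item $\eta_{\Gamma^i}\to\eta_\Gamma$ in $H^s(\Gamma_*)$;
\item for each $\varepsilon>0$ there is a smooth divergence free field
$v^\varepsilon$ on a neighborhood of $\overline\Omega$ with
$\|v-v^\varepsilon\|_{H^s(\Omega)}\le\varepsilon$ and
$\limsup_i\|v^i-v^\varepsilon\|_{H^s(\Omega^i)}\le\varepsilon$.
\end{enumerate}
\end{definition}

A \emph{solution} is a curve in $C([0,T];\bH^s)$ which satisfies
\eqref{Euler}--\eqref{pressure} in the sense of distributions. Such a curve
is bounded in $\bH^s$. Since $v$ and $p$ are then bounded in $C^1$ in space,
$v$ and $\eta_\Gamma$ are Lipschitz in space and time.

\subsection{Historical comments}

Local well-posedness in Sobolev spaces for irrotational flows is due to Wu
\cite{Wu1,Wu2}; see also Lannes \cite{Lannes} and Alazard, Burq and Zuily
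\cite{ABZ}. With vorticity, a priori bounds were found by Christodoulou and
Lindblad \cite{CL} and by Shatah and Zeng \cite{SZ}. Regular solutions were
constructed by Lindblad \cite{Lindblad}, through a Nash--Moser iteration,
and by Coutand and Shkoller \cite{CS,CS2}, through tangential smoothing.
Wang, Zhang, Zhao and Zheng \cite{WZZZ} proved existence and uniqueness for
$s>\frac d2+1$ in graph domains by paradifferential methods. A Lagrangian
construction for more regular vorticity is given in \cite{AKOT}.

The theorem proved below is due to Ifrim, Pineau, Tataru and Taylor
\cite{IPTT}, and theirs is the closest work to ours. Their proof develops a
family of balanced elliptic estimates, and uses it to show that a hierarchy
of $\bH^k$ energies is coercive and is propagated. Regular solutions are
then produced by a time discretization which nearly preserves these
energies, and rough solutions are reached with the help of a distance
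functional. The same plan has since been carried out for
magnetohydrodynamics \cite{MHD} and for compressible liquids \cite{LZ}. Hao
and Yang \cite{HY} use a different high order energy for
magnetohydrodynamics, taking smooth existence and difference bounds from
\cite{MHD}. We know of no earlier proof which avoids higher order energies.

\subsection{An overview of the main result}

Throughout, constants may depend on $d$, $s$, $g$ and the collar.

\begin{theorem}[Hadamard local well-posedness]\label{MT}
Let $s>\frac d2+1$ and $M,c_0>0$. There is a time $T=T(M,c_0)>0$ such that
every initial state with
\begin{equation}\label{class}
\Gamma_0\in\Lambda_*,\qquad \|(v_0,\Gamma_0)\|_{\bH^s}\le M,\qquad a_0\ge c_0
\end{equation}
generates a unique solution $(v,\Gamma)\in C([0,T];\bH^s)$. It satisfies
\[
a\ge c_0/2,\qquad \Gamma_t\in2\Lambda_*,\qquad
\|(v,\Gamma)(t)\|_{\bH^s}\le C(M,c_0).
\]
If data in the class \eqref{class} converge in $\bH^s$, then the solutions
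converge in $\bH^s$, uniformly for $t\in[0,T]$.
\end{theorem}

This is the main theorem of \cite{IPTT}, Theorem 1.4 there. That paper also
contains separate results in pointwise norms (enhanced uniqueness, sharp
energy bounds and a continuation criterion), which we neither use nor
reprove.

The idea of the proof is the following. Take an approximate solution which
is smooth at frequency $\la$, and whose error has size
$\theta\approx\la^{-s}$. Solve the linearized equation in $L^2$ with this
error as its source, cut the result off at frequency $K\la$, and add it to
the approximate solution. The new error has two parts. The first is the tail
of the old error above frequency $K\la$. It has size $K^{-m}\theta$, for an
integer $m>s$ of our choice. The second consists of commutators with the
cutoff and of lower order and quadratic terms. These are bounded by the
$L^2$ size of the correction, with no loss of derivatives, so their time
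integral is small compared with $\theta$. For $K$ large and $T$ small, the
error thus decays faster than $\la^{-s}$. We can then afford to add, at each
step, the next frequency block of the initial data. The corrections inherit
the size of these blocks, and sum in $H^s$.

The commutator bounds require $\nabla v$ to be bounded and $\Gamma$ to be
slightly better than $C^{1,\frac12}$, which is what $s>\frac d2+1$ provides.
Since every object is smooth at one scale, the elliptic estimates follow
from the textbook ones by dilation. Two devices deal with the free boundary.
First, the potential part of a correction is smoothed through its boundary
values, and separately from the part tangent to the boundary. This prevents
the loss of half a derivative in the kinematic condition. Second, the
approximate velocity is defined up to height $\la^{-3/2}$ above the free
surface. This layer contains all later free surfaces, but is too thin to
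disturb the linearized equation.

Several ingredients are borrowed. Newton's method with smoothing is due to
Nash and Moser, with sharp versions by H\"ormander and by Baldi and Haus
\cite{BH}. The principle that a frequency cutoff nearly commutes with the
linearized operator underlies Bony's paradifferential calculus; see
\cite{Hormander} for its relation to Nash--Moser iteration. The linearized
energy goes back to \cite{CL,Lindblad}. The splitting of the velocity and
the moving surface identities are as in \cite{SZ}, and our boundary system
is the linearized water wave system of \cite{Lannes}. From \cite{IPTT} we
take the ideas of regularizing onto slightly larger domains, of writing the
equation for $D_tp$ in divergence form, and of measuring differences by the
linearized energy. Square summable frequency bounds are used in the manner
of Tao's frequency envelopes; see \cite{IT,ABITZ}. What is new is the
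iteration of Section~\ref{s:step}, and its use in place of both the energy
estimates and the construction of regular solutions.

\subsection{Outline of the paper}

Sections \ref{s:domains} and \ref{s:reg} contain the fixed time tools. The
outside results we need are stated in Section~\ref{s:domains}; they are all
classical linear facts. Section~\ref{s:approx} defines approximate
solutions. Sections \ref{s:lin} and \ref{s:diff} contain the two $L^2$
estimates, one for the linearized equation and one for the distance from an
approximate solution to an exact one. Section~\ref{s:step} carries out one
step of the iteration, and Section~\ref{s:rough} proves Theorem~\ref{MT}.

\section{Analysis on moving domains}\label{s:domains}

\subsection{Collar coordinates}

Let $J(y,r)\,dS(y)\,dr$ be the volume element in $\cC$. We replace $r$ by
$\mu=\int_0^rJ(y,r')\,dr'$, so that $dx=dS(y)\,d\mu$. This composes graph
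functions with a fixed smooth map, invertible on each fiber. It does not
affect boundedness or convergence in Sobolev or H\"older norms. From now on
a graph is $\{\mu=\eta(y)\}$, and $\Omega_\eta$ is the domain it bounds.
Functions on $\Gamma_*$ are identified with functions on $\cC$ independent
of $\mu$.

In $\cC$ we split vector fields as $F=F^\parallel+F^\perp\partial_\mu$, and
we set
\[
\gamma_\eta F(y)=F(y,\eta(y)),\qquad N_\eta=\nabla(\mu-\eta),\qquad
\text{so that}\quad F\cdot N_\eta=F^\perp-F^\parallel\cdot\nabla\eta .
\]
We drop the subscript $\eta$ when it is clear. The divergence theorem and
the kinematic condition take the form
\begin{equation}\label{div}
\int_{\Omega_\eta}\nabla\cdot F\,dx=\int_{\Gamma_*}\gamma(F\cdot N)\,dS,
\qquad\qquad \partial_t\eta=\gamma(v\cdot N).
\end{equation}

Fix $\chi\in C_c^\infty(\cC)$ equal to $1$ on a region $\{|r|\le\delta'\}$
with $\delta'>\delta$. We call this region $\cC'$; the graphs considered
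below lie in it. Let $Y=\chi\partial_\mu$, and let $\Theta_\eta$ move each
point of $\cC$ along $Y$ for time $\eta(y)$. This is a diffeomorphism of
$\R^d$ with inverse $\Theta_{-\eta}$. It maps $\Omega_*$ onto $\Omega_\eta$,
and is a fixed smooth function of $x$ and $\eta(y)$.

\subsection{Function spaces}

On $\R^d$ and on $\Gamma_*$ we put $\jD=(1-\Delta)^{1/2}$ and
$\|F\|_{H^r}=\|\jD^rF\|_{L^2}$. We write $C^r$ for the H\"older space of
order $r$. For $\la\ge1$ we use the norms
\[
\|F\|_{k,\la}=\|F\|_{L^2}+\la^{-k}\|F\|_{H^k},\qquad
|F|_{k,\la}=\|F\|_{L^\infty}+\la^{-k}\|F\|_{C^k},
\]
in which a derivative costs a factor $\la$.

A Lipschitz domain has Stein's extension operator, which is bounded on all
$H^r$, $r\ge0$, and all $W^{k,\infty}$, with bounds depending only on the
Lipschitz character \cite[Chapter VI]{Stein}. Hence Sobolev and
interpolation inequalities hold uniformly on our domains. In particular, on
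$\R^d$, $\Omega_\eta$ or $\Gamma_*$, with $d'$ denoting the dimension,
\begin{equation}\label{bernstein}
\begin{gathered}
\|FG\|_{k,\la}\lesssim|F|_{k,\la}\|G\|_{k,\la}\quad(k\in\mathbb N),\qquad
\|F\|_{H^r}\lesssim\la^r\|F\|_{k,\la}\quad(0\le r\le k),\\
\|F\|_{C^r}\lesssim\la^{r+d'/2}\|F\|_{k,\la}\quad(r\ge 0,\ k>r+d'/2).
\end{gathered}
\end{equation}

\subsection{Elliptic estimates}

Let $\eta$ be smooth. On $\Omega_\eta$, let $\cH\psi$ be the harmonic
function with $\gamma\cH\psi=\psi$, and let $\Delta^{-1}$ be the Dirichlet
inverse of $\Delta$. Let $P$ be the orthogonal projection onto divergence
free fields tangent to the boundary. Thus $F-PF$ is a gradient. The
Dirichlet-to-Neumann operator is $\cN\psi=\gamma(N\cdot\nabla\cH\psi)$. By
\eqref{div},
\begin{equation}\label{form}
\langle\cN\psi,\gamma\phi\rangle_{L^2(\Gamma_*)}
=\int_{\Omega_\eta}\nabla\cH\psi\cdot\nabla\phi\,dx .
\end{equation}
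We extend functions from $\Omega_\eta$ by
$EF=(E_*(F\circ\Theta_\eta))\circ\Theta_{-\eta}$, where $E_*$ is Stein's
operator for $\Omega_*$ followed by a fixed cutoff.

\begin{lemma}[Estimates at one scale]\label{l:ell}
Let $k\ge0$ be an integer and suppose $|\nabla\eta|_{k+1,\la}\lesssim1$.
Then, uniformly in $\la$,
\begin{gather}
\|PF\|_{k,\la}+\|\nabla\Delta^{-1}\nabla\cdot F\|_{k,\la}+\|EF\|_{k,\la}
\lesssim\|F\|_{k,\la},\label{ell1}\\
\|\nabla\cH\psi\|_{k,\la}\lesssim\|\jD^{\frac12}\psi\|_{k,\la},\qquad
\|\jD^{\frac12}\gamma\phi\|_{k,\la}\lesssim\|\nabla\phi\|_{k,\la}
\quad\text{if }\textstyle\int\gamma\phi\,dS=0,\label{ell2}\\
\|\gamma F\|_{k,\la}\lesssim\la^{\frac12}\|F\|_{k+1,\la},\qquad
|\nabla EF|_{k,\la}\lesssim\|F\|_{L^\infty}+|\nabla F|_{k,\la}.\label{ell3}
\end{gather}
If $\eta_1,\eta_2\le\eta$ satisfy the same hypothesis and
$\xi=\eta_1-\eta_2$, then
\begin{equation}\label{shift}
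\begin{gathered}
\|(\gamma_{\eta_1}-\gamma_{\eta_2})F\|_{k,\la}\lesssim
\min\big\{\|\xi\|_{k,\la}|YF|_{k,\la},\
\la^{\frac12}|\xi|_{k,\la}\|YF\|_{k+1,\la}\big\},\\
|(\gamma_{\eta_1}-\gamma_{\eta_2})F|_{k,\la}\lesssim|\xi|_{k,\la}|YF|_{k,\la}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first two operators in \eqref{ell1} are orthogonal projections in $L^2$.
Each is computed from a function $\phi$ which solves
$\Delta\phi=\nabla\cdot F$, with either $(\nabla\phi-F)\cdot N=0$ or
$\phi=0$ on the boundary. After dilation by $\la$, the boundary is uniformly
$C^{k+2}$ at unit scale. For unit balls $Q$, local elliptic regularity
\cite[Chapter 5]{Taylor} gives
\[
\|\nabla\phi\|_{H^k(Q\cap\la\Omega_\eta)}\lesssim
\|F\|_{H^k(2Q\cap\la\Omega_\eta)}+\|\nabla\phi\|_{L^2(2Q\cap\la\Omega_\eta)}.
\]
Square summing over a cover and dilating back proves the two bounds.

Next, $|\nabla\Theta_{\pm\eta}|_{k+1,\la}\lesssim1$. By the chain rule,
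composition with $\Theta_{\pm\eta}$ is bounded for the norms
$\|F\|_{l,\la}$, $\|\nabla F\|_{l,\la}$, $|F|_{l,\la}$ and
$|\nabla F|_{l,\la}$, $l\le k+1$. So the bounds for $E$ and $\gamma$ reduce
to $\Omega_*$. There they follow from the trace theorem, Poincar\'e's
inequality and
$\|F\|_{L^2(\Gamma_*)}^2\lesssim\|F\|_{L^2}\|F\|_{H^1}$. To bound
$\cH\psi$, extend $\psi$ harmonically to $\Omega_*$ and compose with
$\Theta_{-\eta}$. The result $\phi$ obeys the required bound, and
$\cH\psi=\phi-\Delta^{-1}\nabla\cdot\nabla\phi$. Finally, \eqref{shift}
follows from
$(\gamma_{\eta_1}-\gamma_{\eta_2})F=\xi\int_0^1\gamma_{\eta_2+\tau\xi}YF\,d\tau$.
\end{proof}

We also use the Schauder estimate \cite[Theorems 8.16, 8.33, 8.34]{GT}. Let
$0<\beta<1$, and let $G\in C^\beta$ be a uniformly elliptic matrix on a
bounded $C^{1+\beta}$ domain. Then the weak solution of the Dirichlet
problem for $\nabla\cdot(G\nabla\phi)=\nabla\cdot F+F_0$ satisfies
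\begin{equation}\label{schauder}
\|\phi\|_{C^{1+\beta}}\lesssim
\|F\|_{C^\beta}+\|F_0\|_{L^\infty}+\|\gamma\phi\|_{C^{1+\beta}}.
\end{equation}
Pulling back to $\Omega_*$ shows that, for the Laplacian on $\Omega_\eta$,
the constant depends only on $\beta$ and $\|\eta\|_{C^{1+\beta}}$.

Given $(v,\eta)$, we denote by $\pi$ the solution of \eqref{pressure} in
$\Omega_\eta$, and we put $b=-\gamma\partial_\mu\pi$. On the boundary
$\nabla\pi=-bN$, so $a=b\,\gamma|N|$.

\begin{lemma}[The pressure]\label{l:p}
Let $0<\alpha<\frac12$ and
$\|v\|_{C^{1+\alpha}(\Omega_\eta)}+\|\eta\|_{C^{3/2+\alpha}}\le A$. Then
$\|\pi\|_{C^{3/2+\alpha}}+\|b\|_{C^{1/2+\alpha}}\lesssim_A1$. For two such
pairs,
\[
\|\pi\circ\Theta_\eta-\pi'\circ\Theta_{\eta'}\|_{C^1(\Omega_*)}\lesssim_A
\|\eta-\eta'\|_{C^{3/2}}
+\|(\nabla v)\circ\Theta_\eta-(\nabla v')\circ\Theta_{\eta'}\|_{L^\infty(\Omega_*)}.
\]
\end{lemma}

\begin{proof}
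The first bound is \eqref{schauder} with $\beta=\frac12+\alpha$. For the
second, pull both equations back to $\Omega_*$ and subtract. The coefficient
matrices and the Jacobians differ by $O(\|\eta-\eta'\|_{C^{3/2}})$ in
$C^{1/2}$, so \eqref{schauder} applies with $\beta=\frac12$.
\end{proof}

\subsection{Moving surface identities}

Let $\eta$ depend on time, let $V$ be a time dependent vector field on
$\Gamma_*$, and put $\cD=\partial_t+V\cdot\nabla$. We call a field $u$ on
$\Omega_\eta$ a \emph{lift} of $\cD$ if $\gamma u^\parallel=V$ and
$\gamma u^\perp=\cD\eta$. Then $D_u=\partial_t+u\cdot\nabla$ is tangent to
the moving boundary, and $\gamma D_u=\cD\gamma$. We write $\nabla u\star F$
for any bilinear expression in $\nabla u$ and $F$ with constant
coefficients. Direct computation gives
\begin{equation}\label{ids}
\begin{gathered}
\nabla D_u\phi=D_u\nabla\phi+\nabla u\star\nabla\phi,\\
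\nabla\cdot\big(D_uF-F\cdot\nabla u+F\,\nabla\cdot u\big)
=\partial_t(\nabla\cdot F)+\nabla\cdot(u\,\nabla\cdot F).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:moving}
The fields $D_uPF-PD_uF$ and $D_u\nabla\cH\psi-\nabla\cH\cD\psi$ are finite
sums of terms $\Pi(\nabla u\star G)$. Here $\Pi$ is one of $1$, $P$,
$\nabla\Delta^{-1}\nabla\cdot$, and $G$ is one of $PF$, $F-PF$,
$\nabla\cH\psi$.
\end{lemma}

\begin{proof}
Write $F=PF+\nabla\varphi$, so that
$D_uPF-PD_uF=(1-P)D_uPF-PD_u\nabla\varphi$. The field
$D_uPF-PF\cdot\nabla u$ is tangent to the boundary, being the Lie bracket of
two tangent space-time fields. By \eqref{ids}, adding $PF\,\nabla\cdot u$
makes it divergence free. Hence $(1-P)D_uPF=(1-P)(\nabla u\star PF)$. Also
$PD_u\nabla\varphi=P(\nabla u\star\nabla\varphi)$, because $P$ annihilates
gradients. For $\phi=\cH\psi$, \eqref{ids} gives
$D_u\phi=\cH\cD\psi+\Delta^{-1}\nabla\cdot(\nabla u\star\nabla\phi)$, and we
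take the gradient.
\end{proof}

\section{Regularization operators}\label{s:reg}

Let $\chi_0$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. On $\R^d$ and on $\Gamma_*$ we set
$S_\la=\chi_0(\jD/\la)$. By the spectral theorem,
\begin{equation}\label{tail}
\|S_\la F\|_{k,\la}\lesssim\|F\|_{L^2},\qquad
\|(1-S_{K\la})F\|_{k,K\la}\le2K^{-k}\|F\|_{k,\la}.
\end{equation}

\subsection{Commutator estimates}

Inside commutators, a vector field $V$ stands for the operator
$V\cdot\nabla$. Part (ii) below is a form of Friedrichs' lemma. Part (iii)
is the only property of $\cN$ we need beyond \eqref{form} and
Lemma~\ref{l:ell}.

\begin{lemma}\label{l:comm}
The following hold uniformly in $\la\ge1$.
\begin{enumerate}
\item[(i)] $\|[S_\la,b]\|_{L^2\to L^2}\lesssim\la^{-\beta}\|b\|_{C^\beta}$
for $0<\beta<1$.
\item[(ii)] If $\|V\|_{L^\infty}+|\nabla V|_{k,\la}\lesssim1$ and
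$0\le r\le1$, then $\|[S_\la,V]F\|_{k,\la}\lesssim\la^{-r}\|F\|_{H^r}$.
\item[(iii)] If $\|\eta\|_{C^1}\lesssim1$, then
$\|[S_\la,\cN]\|_{H^{1/2}\to H^{-1/2}}\lesssim\la^{-1}(1+\|\eta\|_{C^2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta=\sum Z_i^2$. Here $Z_i=\partial_i$ on $\R^d$, while on
$\Gamma_*$, $Z_i$ is the tangential projection of $\partial_i$. We claim
that for any continuous operator $L$ on $H^\infty$,
\begin{equation}\label{general}
\|[S_\la,L]\|_{H^r\to H^{r'}}\lesssim\la^{-1}\max_i\|[Z_i,L]\|_{H^r\to H^{r'}}.
\end{equation}
For $G=(1+\la^{-2}\jD^2)^{-1}$ in place of $S_\la$, this follows from
\[
[G,L]=\la^{-2}\sum_iG\big(Z_i[Z_i,L]+[Z_i,L]Z_i\big)G,
\]
since $GZ_i$ and $Z_iG$ have norm $O(\la)$ on each Sobolev space. The
operators $e^{i\tau G}$ are unitary on each Sobolev space, so Duhamel's
formula gives $\|[e^{i\tau G},L]\|\le|\tau|\,\|[G,L]\|$. Finally $S_\la$ is
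a fixed $C_c^\infty$ function of $G$, and Fourier inversion gives
\eqref{general}.

(i) Split $b$ into a smooth part of size $\la^{1-\beta}\|b\|_{C^\beta}$ in
$C^1$ and a remainder of size $\la^{-\beta}\|b\|_{C^\beta}$ in $L^\infty$.
Apply \eqref{general} to the first part.

(ii) Put $S=S_\la$ and $S'=S_{2\la}$, so that $S'S=S$. By \eqref{general},
$[S,V]$ and $[S',V]$ have norm $O(\la^{-1})$ from $H^1$ to $L^2$. The
adjoint of $[S,V]$ is $[S,V]+[S,\nabla\cdot V]$, so duality shows that
$S'[S,V]$ is bounded on $L^2$. Thus $S'[S,V]$ satisfies the required bound
for $r=0,1$, and by interpolation for all $r$. What remains is
$(1-S')[S,V]=-(1-S')VS$. For even $l\le k+1$,
\[
\jD^l(1-S')VSF=(1-S')[\jD^l,V]SF-[S',V]\jD^lSF.
\]
The differential operator $[\jD^l,V]$ has order $l$ and annihilates
constants. Its coefficients of order $i$ are $O(\la^{l-i})$. So both terms
are bounded in $L^2$ by $\la^{l-1}\|SF\|_{H^1}\lesssim\la^{l-r}\|F\|_{H^r}$.
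Take $l=0$, and $l=k$ or $k+1$.

(iii) We use a Rellich identity. For $Z=Z_i$, the field
$u=\chi(Z+(Z\eta)\partial_\mu)$ is tangent to the graph, and
$\|\nabla u\|_{L^\infty}\lesssim1+\|\eta\|_{C^2}$. Let $\phi=\cH\psi$ and
$\phi'=\cH\psi'$. Expanding
$\int\nabla\cdot\big(u\,(\nabla\phi\cdot\nabla\phi')\big)\,dx=0$ and using
\eqref{form}, we get
\[
|\langle Z\psi,\cN\psi'\rangle+\langle\cN\psi,Z\psi'\rangle|\lesssim
\|\nabla u\|_{L^\infty}\|\psi\|_{H^{1/2}}\|\psi'\|_{H^{1/2}}.
\]
Now $Z^*=-Z-\nabla\cdot Z$, and $\cN:H^{1/2}\to H^{-1/2}$ is symmetric and
bounded. Hence $\|[Z,\cN]\|_{H^{1/2}\to H^{-1/2}}\lesssim1+\|\eta\|_{C^2}$,
and \eqref{general} applies.
\end{proof}

\subsection{Divergence free extension}

The next lemma is used only for the initial data. Such extensions are well
known \cite{KMPT}; we use Bogovski\u\i's kernel \cite{Bog}.

\begin{lemma}\label{l:ext}
Let $\|\eta_0\|_{C^{3/2}}\lesssim1$ and $\Omega_0=\Omega_{\eta_0}$. There is
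a linear extension $v_0\mapsto\tilde v_0$ of divergence free fields, bounded
from $H^r(\Omega_0)$ to $H^r(\R^d)$ for each $r\ge1$, such that
$\nabla\cdot\tilde v_0=0$ within a fixed distance of $\Omega_0$. The bounds
and the distance are uniform in $\eta_0$.
\end{lemma}

\begin{proof}
Choose a uniform $r_0$ such that, in each ball $B(x,10r_0)$ with
$x\in\Gamma_0$, the boundary is a graph of slope at most $\frac1{10}$ over
its tangent plane at $x$. Take cutoffs $\chi_i$ supported in balls
$B(x_i,r_0)$, $x_i\in\Gamma_0$, whose sum is $1$ within distance $r_0/4$ of
$\Gamma_0$. Let $\vartheta_i\in C^\infty(\mathbb S^{d-1})$ have integral $1$
and support within angle $\frac\pi4$ of $n_{\Gamma_0}(x_i)$. Set
\[
G_i(x)=\chi_0(|x|/r_0)\,\vartheta_i(x/|x|)\,x|x|^{-d}.
\]
Convolution with $G_i$ gains one derivative. Moreover
$\nabla\cdot G_i=\delta_0+g_i$, where $g_i$ is supported in the same cone as
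$G_i$ and in $\{|x|\ge r_0\}$.

Let $\bar v$ be the Stein extension of $v_0$. Then $F=\nabla\cdot\bar v$
vanishes in $\Omega_0$, and so does each $G_i*(\chi_iF)$, by the choice of
the cones. Put $\tilde v_0=\bar v-\sum G_i*(\chi_iF)$. Its divergence is
$(1-\sum\chi_i)F-\sum g_i*(\chi_iF)$, which is supported at distance
$\gtrsim r_0$ from $\Omega_0$.
\end{proof}

\section{Approximate solutions}\label{s:approx}

For the rest of the paper we fix $\alpha$ and integers $m,n$ with
\begin{equation}\label{param}
0<\alpha<\tfrac12,\qquad s\ge\tfrac d2+1+3\alpha,\qquad m>s,\qquad
n\ge2(m+2)/\alpha .
\end{equation}
Errors are measured with about $m$ derivatives. The larger index $n$ is used
only for interpolation. Time intervals $[0,T]$ have $T\le1$.

\begin{definition}\label{d:approx}
An \emph{approximate solution at frequency $\la$} is a triple $(v,p,\eta)$
of the following kind. The function $\eta$ is in $C^1_tC^\infty$, and the
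graphs $\eta\pm\la^{-3/2}$ lie in $\cC'$. The field $v\in C^1_tC^\infty$ is
divergence free, and $p\in C_tC^\infty$. Both are defined on the closure of
\[
\Omega^+=\Omega_{\eta^+},\qquad \eta^+=\eta+\la^{-3/2}.
\]
The \emph{residual} $R=(f,\sigma,h)$ and its norm are
\begin{gather*}
f=D_tv+\nabla p+ge_d\ \text{ in }\Omega^+,\qquad \sigma=\gamma_\eta p,\qquad
h=\partial_t\eta-\gamma_\eta(v\cdot N),\\
\|R\|_\la=\|f\|_{m,\la}+\|\jD^{\frac12}\sigma\|_{m,\la}+\|h\|_{m+1,\la}.
\end{gather*}
The \emph{size} of the approximate solution is
\begin{align*}
\cA_\la={}&\sup_t\Big(\|\eta\|_{C^{3/2+\alpha}}
+\la^{\frac32+\alpha-3n}\|\eta\|_{C^{3n}}
+\|v\|_{C^{1+\alpha}}+\la^{1-2n}\|v\|_{C^{2n}}\Big)\\
&+\int_0^T|\nabla p|_{2n,\la}\,dt .
\end{align*}
Let $\pi$ and $b$ be associated with $v$ and $\Omega=\Omega_\eta$ as in
Lemma~\ref{l:p}. Given $A,c>0$, the approximate solution is
\emph{admissible} if
\[
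\cA_\la\le A,\qquad b\ge c,\qquad \int_0^T\|R\|_\la\,dt\le\la^{-s+\alpha}.
\]
\end{definition}

In Sections \ref{s:approx}--\ref{s:step}, $(v,p,\eta)$ is admissible.
Implicit constants may depend on $A$ and $c$, but never on $\la$ or $T$. We
write $\gamma=\gamma_\eta$ and $\gamma^+=\gamma_{\eta^+}$; note that
$N_{\eta^+}=N_\eta$. The operators $P,\cH,\cN,E$ always refer to $\Omega^+$.
After pullback to $\Omega_*$, our elliptic problems have coefficients in
$C^1_tC^\infty$. Hence these operators, and $(1+\cN)^{-1}$, preserve
$C_tC^\infty$ and $C^1_tC^\infty$. Likewise $\pi,b\in C^1_tC^\infty$.

By interpolation,
\begin{equation}\label{coeff}
|\nabla\eta|_{3n-1,\la}+|\nabla v|_{2n-1,\la}\lesssim1,\qquad
\|\eta\|_{C^2}\lesssim\la^{\frac12-\alpha}.
\end{equation}
Growth in time will be governed by the control parameter
\begin{equation}\label{B}
B(t)=1+\la^{\frac d2+1}\|R(t)\|_\la,\qquad
\int_0^TB\,dt\le T+\la^{-2\alpha}.
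\end{equation}

We take $V=\gamma v^\parallel$ and $\cD=\partial_t+V\cdot\nabla$, so that
$h=\cD\eta-\gamma v^\perp$. Then $\cD$ has the lifts
\begin{equation}\label{lifts}
u=v+hY\ \text{ on }\Omega,\qquad u^+=v+hY+u_1\ \text{ on }\Omega^+,
\end{equation}
where $u_1$ has components $\chi(\gamma-\gamma^+)v^\parallel$ and
$\chi(\gamma-\gamma^+)v^\perp$. By \eqref{shift} and \eqref{bernstein},
\begin{equation}\label{liftbounds}
|u_1|_{n,\la}\lesssim\la^{-\frac32},\qquad
\|h\|_{C^{1+\alpha}}+\|u\|_{C^{1+\alpha}}+\|u^+\|_{C^1}\lesssim B.
\end{equation}

\begin{lemma}\label{l:b}
We have $\|\cD b\|_{L^\infty}\lesssim B$ and
\begin{equation}\label{p-pi}
\|p-\pi\|_{C^{1+\alpha}(\Omega)}\lesssim\la^{\frac d2+\alpha}\|R\|_\la .
\end{equation}
If $|\xi|\le\la^{-3/2}$, then pointwise on $\Gamma_*$,
\begin{equation}\label{taylor}
|(\gamma_{\eta+\xi}-\gamma)p+b\xi|\lesssim
\big(\la^{\frac d2+\alpha}\|R\|_\la+\la|\xi|\,|\nabla p|_{1,\la}\big)|\xi|.
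\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\tr(\nabla v)^2=\nabla\cdot D_tv$. Then
$\Delta(p-\pi)=\nabla\cdot f$ and $\gamma(p-\pi)=\sigma$. By Sobolev
embedding,
$\|f\|_{C^\alpha}+\|\sigma\|_{C^{1+\alpha}}\lesssim\la^{d/2+\alpha}\|R\|_\la$.
So \eqref{p-pi} follows from \eqref{schauder}, and \eqref{taylor} follows
from \eqref{p-pi} and Taylor's formula in $\mu$. Using Lemma~\ref{l:p} we
also obtain $\|D_tv\|_{C^\alpha(\Omega)}\lesssim B$.

The function $D_u\pi$ vanishes on the boundary of $\Omega$. By \eqref{ids}
and $\nabla\cdot v=0$,
\begin{gather*}
\Delta D_u\pi=\nabla\cdot(\nabla u\star\nabla\pi)-\nabla\cdot(QhY)-D_tQ,\\
D_tQ=2\nabla\cdot\big((D_tv)\cdot\nabla v\big)-2\tr(\nabla v)^3.
\end{gather*}
All the fields under the divergence are $O(B)$ in $C^\alpha$, and the cubic
term is bounded. Thus $\|D_u\pi\|_{C^{1+\alpha}}\lesssim B$ by
\eqref{schauder}. Since $\cD b=-\gamma(YD_u\pi+[u,Y]\pi)$, the proof is
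complete.
\end{proof}

\section{The linearized equation}\label{s:lin}

Formally, and up to terms of order zero, a variation $(w,q,\zeta)$ of
$(v,p,\eta)$ satisfies
\[
D_tw+\nabla q=0,\qquad\nabla\cdot w=0,\qquad
\cD\zeta=\gamma(w\cdot N),\qquad\gamma q=b\zeta .
\]
The ansatz $w=P\omega+\nabla\cH\psi$ decouples this into a transport
equation for $\omega$ and a system on $\Gamma_*$. With sources, the latter
is
\begin{equation}\label{lin}
\cD\psi+b\zeta=F,\qquad\cD\zeta-\cN\psi=G.
\end{equation}
This derivation is only motivation; what we use is the following.

\begin{proposition}\label{p:lin}
Let $X=H^{1/2}(\Gamma_*)\times L^2(\Gamma_*)$. For $(F,G)\in C([0,T];X)$ and
initial data in $X$, the system \eqref{lin} has a weakly continuous solution
with
\[
\sup_t\|(\psi,\zeta)\|_X\lesssim\|(\psi,\zeta)(0)\|_X+\int_0^T\|(F,G)\|_X\,dt .
\]
Moreover $S_{\la'}\psi,\,S_{\la'}\zeta\in C^1_tC^\infty$ for every $\la'$.
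\end{proposition}

\begin{proof}
By \eqref{form} and \eqref{ell2},
\[
\cE=\int_{\Omega^+}|\nabla\cH\psi|^2\,dx+\int_{\Gamma_*}(\psi^2+b\zeta^2)\,dS
\approx\|(\psi,\zeta)\|_X^2 .
\]
Let $\psi,\zeta\in C^1_tC^\infty$ be arbitrary. We differentiate the first
integral along $u^+$ and the second along $V$. Using \eqref{ids},
\eqref{form}, \eqref{liftbounds} and Lemma~\ref{l:b}, we find
\[
\tfrac12\cE'=\langle(1+\cN)\psi,\cD\psi\rangle+\langle b\zeta,\cD\zeta\rangle
+O(B\cE).
\]
If \eqref{lin} is substituted here, the two terms
$\langle\cN\psi,b\zeta\rangle$ cancel, and
\begin{equation}\label{linE}
\cE'\lesssim B\cE+\|(F,G)\|_X\,\cE^{\frac12}.
\end{equation}

For existence we use Galerkin's method. Let $H_l$ be the span of the first
$l$ eigenfunctions of $\Delta$ on $\Gamma_*$. We seek $\psi,\zeta$ with
values in $H_l$, and with projected initial data, such that
\[
(1+\cN)(\cD\psi+b\zeta-F)\perp H_l,\qquad b(\cD\zeta-\cN\psi-G)\perp H_l .
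\]
This is a linear system of ordinary differential equations. Testing it with
$(\psi,\zeta)$ gives \eqref{linE}. By Gr\"onwall's inequality and \eqref{B},
the stated bound holds uniformly in $l$. A weak-$*$ limit solves
\eqref{lin}, since $1+\cN$ and $b$ act bijectively on test functions in
$C^1_tC^\infty$. By the equations, the limit is Lipschitz in time with
values in $H^{-1}$, and its time derivative is continuous with values in
distributions. The last claim follows, as $S_{\la'}$ has finite rank and
smooth range.
\end{proof}

\section{Difference estimates}\label{s:diff}

We now compare an exact solution with an approximate one. The exact solution
will stay inside $\Omega^+$, so the comparison can be made on its own
domain.

\begin{proposition}\label{p:diff}
Let $(\hat v,\hat\eta)$ be a solution on $[0,T]$, with domain $\hat\Omega$.
Suppose that, for some $L\ge1$, the $H^s$ norms of $v,\eta,\hat v,\hat\eta$
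are at most $L$ on $[0,T]$, that $\int_0^T\|R\|_\la\,dt\le L\la^{-s}$, and
that
\[
\|\hat v-v\|_{L^2(\hat\Omega\cap\Omega^+)}+\|\hat\eta-\eta\|_{L^2}\le L\la^{-s}
\qquad\text{at }t=0.
\]
If $\la$ is large enough in terms of $L,A,c$, then on $[0,T]$
\[
\hat\Omega\subset\Omega^+,\qquad
\|\hat v-v\|_{L^2(\hat\Omega)}+\|\hat\eta-\eta\|_{L^2}\lesssim_L\la^{-s}.
\]
\end{proposition}

\begin{proof}
Put $z=\hat v-v$ and $\xi=\hat\eta-\eta$. By \eqref{bernstein}, any bound
$\|\xi\|_{L^2}\lesssim_L\la^{-s}$ implies
$\|\xi\|_{L^\infty}\lesssim_L\la^{-3/2-3\alpha}$. By continuity in time, it
is therefore enough to prove the estimate for as long as
$|\xi|\le\la^{-3/2}$. Let
\[
\cE=\la^{-2s}+\int_{\hat\Omega}|z|^2\,dx+\int_{\Gamma_*}b\xi^2\,dS,\qquad
B_1=B+|\nabla p|_{1,\la},
\]
and let $\Phi=\gamma_{\hat\eta}(z\cdot N_{\hat\eta})$. In $\hat\Omega$ we
have
\[
(\partial_t+\hat v\cdot\nabla)z+\nabla(\hat p-p)=-z\cdot\nabla v-f,
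\qquad\nabla\cdot z=0.
\]
Since $\hat p$ vanishes on the boundary of $\hat\Omega$, \eqref{div} gives
\[
\frac12\frac d{dt}\int_{\hat\Omega}|z|^2\,dx
=\int_{\Gamma_*}\Phi\,\gamma_{\hat\eta}p\,dS
+O\big(\cE+\|R\|_\la\cE^{\frac12}\big).
\]
By \eqref{taylor},
$\gamma_{\hat\eta}p=\sigma-b\xi+O(\la^{-1/2}B_1|\xi|)$. We treat the three
contributions in turn.

First, if $\phi$ is an $H^1$ extension of $\sigma$ to $\hat\Omega$ with norm
$O(\|\sigma\|_{H^{1/2}})$, then
$\int\Phi\sigma\,dS=\int z\cdot\nabla\phi\,dx=O(\|R\|_\la\cE^{1/2})$.

Second, the kinematic condition for $\hat\eta$ and the Lipschitz bound for
$v$ give
\[
\Phi=\partial_t\hat\eta+\gamma_{\hat\eta}v^\parallel\cdot\nabla\hat\eta
-\gamma_{\hat\eta}v^\perp=\cD\xi+h+O(|\xi|).
\]
By Lemma~\ref{l:b}, it follows that
\[
-\int_{\Gamma_*}b\xi\Phi\,dS=-\frac12\frac d{dt}\int_{\Gamma_*}b\xi^2\,dS
+O\big(B\cE+\|R\|_\la\cE^{\frac12}\big).
\]

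Third, the trace inequality gives
\[
\|\Phi\|_{L^2}\lesssim\|z\|_{L^2}^{\frac12}\|z\|_{H^1}^{\frac12}
\lesssim\la^{\frac12}\|z\|_{s,\la}\lesssim\la^{\frac12}\cE^{\frac12},
\]
so the remainder contributes $O(B_1\cE)$.

Altogether $\cE'\lesssim_LB_1\cE+\|R\|_\la\cE^{1/2}$. Since
$\int_0^TB_1\,dt\lesssim1$, Gr\"onwall's inequality gives
$\cE\lesssim_L\la^{-2s}$.
\end{proof}

\section{Construction of approximate solutions}\label{s:step}

The following theorem is one step of the iteration. The pair $U$ is the
change we wish to make in the initial data.

\begin{theorem}\label{t:step}
Given $A$ and $c$, there are constants $K\ge4$, $C$ and $\la_*$ with the
following property. Let $(v,p,\eta)$ be admissible at frequency
$\la\ge\la_*$. Let $U=(z,\xi)$ consist of a smooth divergence free field on
$\overline{\Omega^+(0)}$ and a smooth function on $\Gamma_*$. Suppose that
\[
\theta:=\int_0^T\|R\|_\la\,dt+\|U\|_{m,\la}\le\la^{-s+\alpha}.
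\]
Then there is an approximate solution
$(v',p',\eta')=(v+w,\,p+q,\,\eta+\bz)$ at frequency $\la'=K\la$, with
residual $R'$ and size $\cA'_{\la'}$, such that:
\begin{enumerate}
\item[(i)] (Size of the correction). The field $w$ is defined on $\Omega^+$,
and for all $t$,
\[
\|w\|_{m,\la}+\|\bz\|_{m,\la}\le C\theta,\qquad
|\bz|\le\tfrac12\la^{-\frac32}.
\]
\item[(ii)] (Persistence of the bounds).
$\cA'_{\la'}\le\cA_\la+C\la^{-\alpha}$.
\item[(iii)] (Decay of the error).
\[
\int_0^T\|R'\|_{\la'}\,dt+\|U-(w,\bz)(0)\|_{m,\la'}
\le\big(\tfrac14K^{-s}+C(T+\la^{-\frac\alpha2})\big)\theta .
\]
\end{enumerate}
\end{theorem}

We write $S=S_{\la'}$. Implicit constants may depend on $K$, except in
Step~2, where $K$ is chosen.

\subsection{Step 1: The correction}

On $\Omega^+$, decompose
\[
SEf=PSEf+\nabla\varphi,\qquad z=Pz+\nabla\cH\psi_0,
\]
where $\gamma^+\varphi$ and $\psi_0$ have mean zero. The second
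decomposition is possible because $z$ is divergence free. Put
$\sigma_1=\sigma-\gamma^+\varphi$. By Lemma~\ref{l:ell}, with constants
independent of $K$,
\begin{equation}\label{sources}
\|Ef\|_{m,\la}+\|\jD^{\frac12}\sigma_1\|_{m,\la}\lesssim\|R\|_\la,\qquad
\|Ez\|_{m,\la}+\|\jD^{\frac12}\psi_0\|_{m,\la}\lesssim\|z\|_{m,\la}.
\end{equation}
Using characteristics and Proposition~\ref{p:lin}, we solve
\begin{equation}\label{system}
\begin{aligned}
&(\partial_t+Ev\cdot\nabla)\omega=-Ef\ \text{ in }\R^d,&&\omega(0)=Ez,\\
&\cD\psi+b\zeta=\sigma_1,\quad\cD\zeta-\cN\psi=-h\ \text{ on }\Gamma_*,\quad
&&(\psi,\zeta)(0)=(\psi_0,\xi).
\end{aligned}
\end{equation}
Since $Ev$ is uniformly Lipschitz,
\begin{equation}\label{L2}
\sup_t\big(\|\omega\|_{L^2}+\|\psi\|_{H^{1/2}}+\|\zeta\|_{L^2}\big)\lesssim\theta .
\end{equation}
We define
\[
w=PS\omega+\nabla\cH S\psi,\qquad\bz=S\zeta,\qquad
q=\cH S(b\zeta-\sigma_1)-\varphi .
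\]
These have the time regularity required in Definition~\ref{d:approx}, and
$\nabla\cdot w=0$.

By \eqref{coeff}, Lemma~\ref{l:ell} applies for $k\le2n+d$. With
\eqref{tail} and \eqref{L2}, it gives for these $k$
\begin{equation}\label{incr}
\|S\omega\|_{k,\la}+\|PS\omega\|_{k,\la}+\|\nabla\cH S\psi\|_{k,\la}\lesssim\theta,
\qquad\|\nabla q\|_{k,\la}\lesssim\la^{\frac12}\theta+\|R\|_\la .
\end{equation}
Also $\|\bz\|_{k,\la}\lesssim\theta$ for every $k$. Since
$\theta\le\la^{-d/2-1-2\alpha}$, we deduce from \eqref{bernstein} that
\begin{equation}\label{incrsup}
|w|_{2n,\la}\lesssim\la^{-1-2\alpha},\qquad
|\bz|_{3n,\la}\lesssim\la^{-\frac32-2\alpha},\qquad
\int_0^T|\nabla q|_{2n,\la}\,dt\lesssim\la^{-\frac12}.
\end{equation}
For large $\la$ this gives (i). It follows that the graphs
$\eta'\pm(\la')^{-3/2}$ lie strictly between the graphs
$\eta\pm\la^{-3/2}$, so $(v',p',\eta')$ is an approximate solution. The
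expression defining $\cA_\la$ decreases when $\la$ increases or the domain
shrinks. Hence \eqref{incrsup} also gives (ii).

\subsection{Step 2: The tail of the old error}

We define $(f_2,\sigma_2,h_2)$ by
\begin{equation}\label{split}
R'=\big((1-S)Ef,\ (1-S)\sigma_1,\ (1-S)h\big)+(f_2,\sigma_2,h_2).
\end{equation}
We also note that
\[
U-(w,\bz)(0)=\big(P(1-S)Ez+\nabla\cH(1-S)\psi_0,\ (1-S)\xi\big).
\]
The hypothesis of Lemma~\ref{l:ell} holds at frequency $\la'$ with the same
constant as at frequency $\la$. By that lemma, \eqref{tail} and
\eqref{sources}, this last expression and the first term in \eqref{split}
contribute at most $C_0K^{-m}\theta$ to the left side of (iii). Here $C_0$
depends only on $A$. Since $m>s$, we can fix $K\ge4$ with
$C_0K^{-m}\le\frac14K^{-s}$.

To prove (iii), it remains to show that
\begin{equation}\label{goal}
\int_0^T\|(f_2,\sigma_2,h_2)\|_\la\,dt\lesssim(T+\la^{-\frac\alpha2})\theta .
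\end{equation}

\subsection{Step 3: The momentum equation}

In $\Omega^+$ we have $f_2=D_tw+SEf+\nabla q+w\cdot\nabla v'$. Write
$D_t=D_{u^+}-\tilde u\cdot\nabla$, where $\tilde u=hY+u_1$ by \eqref{lifts}.
From \eqref{system},
\begin{align*}
D_{u^+}S\omega&=-SEf+[Ev,S]\omega+\tilde u\cdot\nabla S\omega,\\
\cD S\psi&=-S(b\zeta-\sigma_1)+[V,S]\psi .
\end{align*}
We insert these in Lemma~\ref{l:moving}. The leading terms cancel, by the
definitions of $\varphi$ and $q$, and we are left with
\[
f_2=P\big([Ev,S]\omega+\tilde u\cdot\nabla S\omega\big)+\nabla\cH[V,S]\psi
+\sum\Pi(\nabla u^+\star G)-\tilde u\cdot\nabla w+w\cdot\nabla v'.
\]
Each $G$ is a combination of the three fields estimated first in
\eqref{incr}. For any such field, \eqref{coeff}, \eqref{liftbounds} and
\eqref{bernstein} give
\[
\|\nabla u^+\star G\|_{m,\la}+\|\tilde u\cdot\nabla G\|_{m,\la}
\lesssim\|G\|_{m+1,\la}+\la\|h\|_{m+1,\la}|G|_{m+1,\la}\lesssim B\theta .
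\]
Next, Lemma~\ref{l:comm}(ii) with $r=0$ and $r=\frac12$ gives
\[
\|[Ev,S]\omega\|_{m,\la}\lesssim\theta,\qquad
\|\jD^{\frac12}[V,S]\psi\|_{m,\la}\lesssim
\la^{\frac12}\|[V,S]\psi\|_{m+1,\la}\lesssim\theta .
\]
Finally, $|\nabla v'|_{m,\la}\lesssim1$. By Lemma~\ref{l:ell} we conclude
that $\|f_2\|_{m,\la}\lesssim B\theta$. In view of \eqref{B}, this suffices
for \eqref{goal}.

\subsection{Step 4: The dynamic boundary condition}

Let $\gamma'=\gamma_{\eta'}$. Since
$\sigma+\gamma^+q=(1-S)\sigma_1+S(b\zeta)$, we have
\[
\sigma_2=(\gamma'-\gamma^+)q+\sigma_3,\qquad
\sigma_3=(\gamma'-\gamma)p+S(b\zeta).
\]
It is enough to bound these terms in the norm
$\la^{1/2}\|\cdot\|_{m+1,\la}$. As
$|\eta'-\eta^+|_{m+1,\la}\lesssim\la^{-3/2}$, \eqref{shift} and \eqref{incr}
give
\[
\la^{\frac12}\|(\gamma'-\gamma^+)q\|_{m+1,\la}\lesssim
\la^{-\frac12}\|\nabla q\|_{m+2,\la}\lesssim\theta+\la^{-\frac12}\|R\|_\la,
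\]
which is acceptable.

Next, $\sigma_3=\big((\gamma'-\gamma)p+b\bz\big)+[S,b]\zeta$. We use
\eqref{taylor} and \eqref{incrsup} for the first term, and
Lemmas~\ref{l:comm}(i) and \ref{l:p} for the second:
\[
\|\sigma_3\|_{L^2}\lesssim\big(\la^{\frac d2+\alpha}\|R\|_\la
+\la^{-\frac12-2\alpha}|\nabla p|_{1,\la}+\la^{-\frac12-\alpha}\big)\theta .
\]
The time integral of this is $O(\la^{-1/2-\alpha}\theta)$. On the other
hand, estimating separately the two terms in the definition of $\sigma_3$
gives $\|\sigma_3\|_{n,\la}\lesssim(1+|\nabla p|_{n,\la})\theta$, whose time
integral is $O(\theta)$. Since $(m+1)/n\le\alpha/2$, interpolation and
H\"older's inequality in time yield
\[
\la^{\frac12}\int_0^T\|\sigma_3\|_{m+1,\la}\,dt\lesssim\la^{-\frac\alpha2}\theta .
\]

\subsection{Step 5: The kinematic boundary condition}

From $v'\cdot N_{\eta'}=v'\cdot N-(v')^\parallel\cdot\nabla\bz$ we obtain
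\[
h'=h+\cD\bz+\big(\gamma'(v')^\parallel-V\big)\cdot\nabla\bz
-(\gamma'-\gamma)(v\cdot N)-\gamma'(w\cdot N).
\]
By \eqref{system}, $\cD\bz=S\cN\psi-Sh+[V,S]\zeta$. Since $PS\omega$ is
tangent to the boundary of $\Omega^+$, we have
$\gamma^+(w\cdot N)=\cN S\psi$. Therefore
\begin{align*}
h_2={}&[S,\cN]\psi+[V,S]\zeta+(\gamma^+-\gamma')(w\cdot N)\\
&-(\gamma'-\gamma)(v\cdot N)+\big(\gamma'(v')^\parallel-V\big)\cdot\nabla\bz .
\end{align*}
We show that each term is $O(\theta)$ in $\|\cdot\|_{m+1,\la}$.

For the second term this is Lemma~\ref{l:comm}(ii). For the third and fourth
we use \eqref{shift}, noting that $Y$ annihilates $\nabla\eta$. The third is
bounded by $\la^{1/2}\cdot\la^{-3/2}\cdot\la\theta$, and the fourth by
$\|\bz\|_{m+1,\la}$. For the fifth,
$|\gamma'(v')^\parallel-V|_{m+1,\la}\lesssim\la^{-1}$ by \eqref{incrsup} and
\eqref{shift}, while $\|\nabla\bz\|_{m+1,\la}\lesssim\la\theta$.

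For the first term, Lemma~\ref{l:comm}(iii) and \eqref{coeff} give
\[
\|[S,\cN]\psi\|_{H^{-1/2}}\lesssim\la^{-\frac12-\alpha}\theta .
\]
Estimating $S\cN\psi$ and $\cN S\psi$ separately, the latter by \eqref{ell3}
and \eqref{incr}, gives
\[
\|[S,\cN]\psi\|_{H^n}\lesssim\la^{n+\frac12}\theta .
\]
For $0\le k\le m+1$, put $\vartheta=(k+\frac12)/(n+\frac12)\le\alpha/2$.
Interpolation bounds the $H^k$ norm by
$\la^{k+\frac12-(1-\vartheta)(\frac12+\alpha)}\theta\le\la^k\theta$, as
required.

This proves \eqref{goal}, and hence Theorem~\ref{t:step}. \qed

\section{Rough solutions}\label{s:rough}

We now prove Theorem~\ref{MT}. Let the data satisfy \eqref{class}. We choose
$A$, $c$, $K$, a starting frequency $\la_1$, and $T$, in this order and in
terms of $M$ and $c_0$ only. We put $\la_j=K^{j-1}\la_1$.

\subsection{Initial data regularization}

Let $\tilde v_0$ be the extension from Lemma~\ref{l:ext}. Fix
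$\rho\in C_c^\infty(\R^d)$ with $\hat\rho(\xi)=1+O(|\xi|^m)$, and define
\[
W_j=\big(\la_j^d\rho(\la_j\,\cdot)*\tilde v_0,\ S_{\la_j}\eta_0\big),\qquad
c_1=1,\qquad c_j=\la_j^s\|W_j-W_{j-1}\|_{m,\la_j}\quad(j\ge2).
\]
If $\la_1$ is large, the velocity in $W_j$ is divergence free on a fixed
neighborhood of $\overline\Omega_0$.

The operator mapping $(\tilde v_0,\eta_0)$ to $W_j-W_{j-1}$ is a multiplier.
Its symbol is $O_K((\langle\xi\rangle/\la_j)^m)$ for
$\langle\xi\rangle\le\la_j$, and decays rapidly in $\langle\xi\rangle/\la_j$
beyond that. Plancherel's theorem therefore gives, for $J\ge2$,
\begin{equation}\label{envelope}
\sum_{j\ge J}c_j^2\lesssim_K
\big\|\min(1,\jD/\la_J)^{m-s}(\tilde v_0,\eta_0)\big\|_{H^s}^2 .
\end{equation}
Similarly $\|W_j-(\tilde v_0,\eta_0)\|_{L^2}\lesssim\la_j^{-s}$.

\subsection{Uniform bounds and lifespan}

The first approximate solution is constant in time: $(v_1,\eta_1)=W_1$ and
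$p_1=0$. By Sobolev embedding, there is $A=A(M)$ such that its size is at
most $A-1$ for every large $\la_1$. We also take $A$ large enough for
Lemma~\ref{l:p} to apply to the data. Choose $c=c(M,c_0)$ so that the data
satisfy $b_0\ge2c$, and let $K$, $C$, $\la_*$ be given by
Theorem~\ref{t:step}.

Whatever $\la_1$ is, the first residual satisfies
$\|R_1\|_{\la_1}\le C(\la_1,M)$. We shall take $\la_1\ge\la_*$ large, and
then $T$ small, so that
\[
C(T+\la_1^{-\frac\alpha2})\le\tfrac14K^{-s},\qquad
\int_0^T\|R_1\|_{\la_1}\,dt\le\la_1^{-s}.
\]

We obtain $(v_{j+1},p_{j+1},\eta_{j+1})$ from $(v_j,p_j,\eta_j)$ by applying
Theorem~\ref{t:step} with $U_j=W_j-(v_j,\eta_j)(0)$. Let $(w_j,q_j,\bz_j)$
be the correction, and write the corresponding $\theta$ as $\la_j^{-s}x_j$.
Then $x_1\le1$, since $U_1=0$. Moreover
\[
U_{j+1}=U_j-(w_j,\bz_j)(0)+(W_{j+1}-W_j),
\]
so part (iii) of the theorem gives
\begin{equation}\label{recursion}
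x_{j+1}\le\tfrac12x_j+c_{j+1},\qquad\text{hence}\qquad
x_j\le\sum_{l\le j}2^{l-j}c_l .
\end{equation}

We check by induction that the hypotheses of Theorem~\ref{t:step} hold at
every step, once $\la_1$ is large. The domains $\Omega_j^+$ decrease with
$j$, so each $U_j$ is divergence free. By \eqref{recursion} and
\eqref{envelope}, $x_j\le C(M,c_0)\le\la_1^\alpha$, which is the required
bound on $\theta$. By part (ii), the size is at most
$A-1+C\sum_l\la_l^{-\alpha}\le A$. By part (i) and \eqref{bernstein},
\begin{equation}\label{close}
\|\eta_j(t)-\eta_0\|_{C^{3/2}}+\|v_j(t)-\tilde v_0\|_{C^1(\Omega_j^+(t))}
\lesssim\la_1^{-\alpha},\qquad t\in[0,T].
\end{equation}
Since $\nabla\tilde v_0\in C^\alpha$, Lemma~\ref{l:p} now shows that
$b_j(t)-b_0$ tends to zero as $\la_1\to\infty$, uniformly in $j$ and $t$. So
$b_j\ge c$, and the induction closes. For large $\la_1$, the same argument
gives $a_j\ge c_0/2$, and keeps the free surfaces within distance $\delta/2$
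of $\Gamma_0$ in the $C^{1,\epsilon}$ norm defining the collar.

\subsection{The limiting solution}

By \eqref{envelope} and \eqref{recursion}, $(x_j)$ is bounded in $\ell^2$ in
terms of $M$ and $c_0$. Thus the quantities
\[
\tau_J=\Big(\sum_{j\ge J}x_j^2\Big)^{\frac12},\qquad
\kappa_J=K^{(1-J)(m-s)}+\sum_{j<J}K^{(j-J)(m-s)}x_j
\]
tend to zero as $J\to\infty$.

We use a standard summation fact. On $\R^d$ or $\Gamma_*$, if
$\|F_j\|_{m,\la_j}\lesssim\la_j^{-s}x_j$, then
$\|\sum_{j\ge J}F_j\|_{H^s}\lesssim\tau_J$. Indeed, the part of $F_j$ at
frequency comparable to $\la_l$ has $H^s$ norm
$O(x_jK^{-|j-l|\min(s,m-s)})$, and Schur's test applies. Therefore
\[
v=v_1+\sum_jEw_j,\qquad\eta=\eta_1+\sum_j\bz_j
\]
converge in $C([0,T];H^s(\R^d))$ and $C([0,T];H^s(\Gamma_*))$. Here each
$w_j$ is extended from $\Omega_j^+$. The closure of
$\Omega_t=\Omega_{\eta(t)}$ lies in every $\Omega_J^+(t)$. Uniformly in $t$,
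\begin{equation}\label{limit}
\begin{gathered}
\|v-v_J\|_{H^s(\Omega_t)}+\|\eta-\eta_J\|_{H^s}\lesssim\tau_J,\qquad
\|v-v_J\|_{L^2(\Omega_t)}+\|\eta-\eta_J\|_{L^2}\lesssim\la_J^{-s},\\
\|(v_J,\eta_J)\|_{H^s}\lesssim1,\qquad
\|(v_J,\eta_J)\|_{H^m}\lesssim\la_J^{m-s}\kappa_J .
\end{gathered}
\end{equation}

The limit is divergence free in $\Omega_t$. It takes the prescribed initial
data, because $U_j\to0$ in $L^2$. The residuals tend to zero in $L^1_tL^2$,
and $(v_j,\eta_j)$ converges in $C^1\times C^{3/2}$. By Lemma~\ref{l:p}, the
pressures $\pi_j$ converge to the pressure $\pi$ of the limit, in $C^1$
after pullback to $\Omega_*$. By \eqref{p-pi}, $\nabla(p_j-\pi_j)\to0$ in
$L^1_tL^\infty$. We can thus pass to the limit in the definitions of $f_j$
and $h_j$, and we obtain \eqref{Euler}--\eqref{pressure} with $p=\pi$.

The bounds stated in Theorem~\ref{MT} are inherited from the approximate
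solutions. Finally, the solution is continuous at each time $t$ in the sense
of Definition~\ref{d:state}: one takes $v^\varepsilon=v_J(t)$ with $J$
large, and uses \eqref{limit}.

\subsection{Uniqueness}

Let $(\hat v,\hat\eta)$ be any solution with the same data, on $[0,T]$ or on
a shorter interval. By \eqref{limit} and the boundedness of $(x_j)$,
Proposition~\ref{p:diff} applies to this solution and to $(v_J,p_J,\eta_J)$
for all large $J$, with $L$ independent of $J$. Letting $J\to\infty$ gives
$\hat\eta=\eta$ and $\hat v=v$.

\subsection{Continuous dependence}

Let $(v_0^i,\Gamma_0^i)\to(v_0,\Gamma_0)$ in the class \eqref{class}. The
construction uses the same $\la_j$ and $T$ for all these data. We mark with
a superscript $i$ the objects built from $(v_0^i,\Gamma_0^i)$.

We first claim that the right side of \eqref{envelope} tends to zero as
$J\to\infty$, uniformly in $i$. For the surfaces this holds because
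$\eta_0^i$ converges in $H^s$. For the velocities, let $\varepsilon>0$ and
take $v^\varepsilon$ from Definition~\ref{d:state}. For large $i$, write
$v_0^i=(v_0^i-v^\varepsilon)+v^\varepsilon$ in $\Omega_0^i$. By
Lemma~\ref{l:ext}, $\tilde v_0^i$ is the sum of a field of size
$O(\varepsilon)$ in $H^s$ and a field bounded in $H^m$ independently of $i$.
This proves the claim. By \eqref{recursion}, the quantity
\[
\varepsilon_J=\tau_J+\kappa_J^{s/m}
+\sup_i\big(\tau_J^i+(\kappa_J^i)^{s/m}\big)
\]
therefore tends to zero as $J\to\infty$.

Now fix a large $J$. By \eqref{limit} at $t=0$ and Definition~\ref{d:state}
with $\varepsilon=\la_J^{-s}$, for all large $i$ the data $(v_0^i,\eta_0^i)$
are within $O(\la_J^{-s})$ of $(v_J,\eta_J)(0)$ in $L^2$.
Proposition~\ref{p:diff} shows that $\Omega_t^i\subset\Omega_J^+(t)$, and
that the $L^2$ distance remains $O(\la_J^{-s})$ on $[0,T]$. Together with
\eqref{limit} for the $i$th solution, this gives, on $\Omega_t^i$ and
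$\Gamma_*$,
\begin{align*}
\|(v_J^i-v_J,\ \eta_J^i-\eta_J)\|_{L^2}&\lesssim\la_J^{-s},\\
\|(v_J^i-v_J,\ \eta_J^i-\eta_J)\|_{H^m}&\lesssim\la_J^{m-s}(\kappa_J+\kappa_J^i).
\end{align*}
By interpolation, this difference is $O(\varepsilon_J)$ in $H^s$. One more
use of \eqref{limit} yields
\[
\limsup_{i\to\infty}\ \sup_{t\in[0,T]}
\Big(\|v^i-v_J\|_{H^s(\Omega_t^i)}+\|v-v_J\|_{H^s(\Omega_t)}
+\|\eta^i-\eta\|_{H^s}\Big)\lesssim\varepsilon_J .
\]
The field $v_J(t)$ is smooth and divergence free on a neighborhood of
$\overline\Omega_t$, and all the Taylor coefficients are at least $c_0/2$.
So the three conditions of Definition~\ref{d:state} hold uniformly in $t$.
This completes the proof of Theorem~\ref{MT}. \qed

\end{document}
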